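\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\arxiv}[1]{{\tt \href{https://arxiv.org/abs/#1}{arXiv:#1}}}
\newcommand{\moniker}[1]{{\em (#1)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}[theorem]{Open problem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\eps{\epsilon}
\def\one{\mathbf{1}}
\def\var{\operatorname{Var}}

\begin{document}

\title[The critical divisible sandpile explodes]{A short proof that the critical divisible sandpile explodes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Levine, Murugan, Peres and Ugurcan proved that on an infinite vertex-transitive graph, a divisible sandpile whose masses are i.i.d.\ with mean $1$ and positive finite variance almost surely fails to stabilize. We give a short elementary proof that treats all such graphs at once and uses neither random walks nor Green's function. The main step is to apply Harris's inequality at one vertex and its neighbors. The proof also shows that the variance need not be finite.
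\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the \emph{divisible sandpile} at the density where there is exactly enough room, on average, for all of the mass. We give a simple reason why the mass nevertheless never comes to rest.

Throughout, $G=(V,E)$ is an infinite, connected, locally finite, undirected graph that is vertex-transitive. We write $r$ for its degree and fix a vertex $o$. A \emph{configuration} is a function $s:V\to\R$, whose values are called \emph{masses} and may be negative. In one time step, every vertex holding more than $1$ \emph{topples}: it passes the amount above $1$ to its neighbors, in $r$ equal shares. Let $u_t(x)$ be the mass sent by $x$ to any one neighbor during the first $t$ steps. The increasing limit
\[ u(x)=\lim_{t\to\infty}u_t(x)\in[0,\infty] \]
is the \emph{odometer}. The configuration \emph{stabilizes} if $u$ is finite everywhere, and \emph{explodes} otherwise.

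\begin{theorem}\label{main}
Let $(s(x))_{x\in V}$ be i.i.d.\ integrable masses on an infinite vertex-transitive graph. If $\EE s(o)=1$ and $\PP\{s(o)=1\}<1$, then
\[ \PP\{s\text{ stabilizes}\}=0. \]
\end{theorem}

The case $0<\var s(o)<\infty$ is the main theorem of Levine, Murugan, Peres and Ugurcan \cite[Theorem~1.1]{LMPU}. The proof below relies only on basic measure-theoretic probability. Every other ingredient, including the classical ones, is proved in the text.

\subsection{Proof ideas}

Suppose that $s$ stabilizes almost surely, and call a vertex a \emph{hole} if its final mass is less than $1$. As in \cite{LMPU}, conservation of density shows that there are no holes. We then produce a hole in two steps.

\begin{itemize}
\item The odometer has infimum $0$, since otherwise we could subtract a constant from it and still reach a stable configuration. By transitivity, each event $\{u(y)\le\eps\}$ with $\eps>0$ has positive probability.

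\item The $r$ events $\{u(y)\le \eps\}$ for $y\sim o$, and the event $\{s(o)<1-r\eps\}$, are all decreasing in $s$. By Harris's inequality they occur together with positive probability if $\eps$ is small. When they do, $o$ receives at most $r\eps$ in total, so it is a hole.
\end{itemize}

\subsection{Related work}

The model is due to Levine and Peres \cite{LP09}. The proof in \cite{LMPU} turns the absence of holes into a Poisson equation for the odometer, and then treats three classes of graphs separately. It uses resampling for recurrent graphs (where no variance assumption is needed), the Lindeberg--Feller theorem for transient graphs whose Green's function is not square-summable, and a random Green potential together with a Liouville theorem for invariant harmonic functions for the rest. Proposition~\ref{p.hole} below replaces all three arguments. We keep two preliminaries from \cite{LMPU}, the least action principle and conservation of density. Sections~\ref{s.toppling} and~\ref{s.conservation} give condensed proofs of them, and we claim no novelty there.

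Cipriani, Hazra and Ruszel \cite{CHR} extended the theorem to symmetric laws attracted to a stable law, under hypotheses on Green's function. Bou-Rabee, Peres and Sava-Huss \cite{BPS} proved it on every infinite connected graph of bounded degree, assuming that $s(o)-1$ has finite variance or is symmetric. They represent the odometer by an optimal stopping problem for random walk in random scenery. Their proof again splits according to the square-summability of Green's function; in the harder case it stops the walk in rare regions of low mass and applies the Efron--Stein inequality. Bou-Rabee and Panagiotis \cite{BP} obtained growth rates for $u_t$ on $\Z^d$ under exponential moments. Their lower bounds also come from the deficit left by unusually low masses, combined with estimates involving Green's function, and they use positive association in dimension four. Our argument needs transitivity and gives no rate, so it does not recover these two results. On the other hand, Theorem~\ref{main} appears to be new for asymmetric laws of infinite variance on transient graphs, including $\Z^d$ for $d\ge3$.

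The plan of playing surviving holes against a conservation law was used by Cabezas, Rolla and Sidoravicius \cite{CRS} to prove that the critical particle--hole model does not fixate. The identity $\inf u=0$ is the analogue of \cite[Lemma~7.1]{LMPU} for finite graphs, and of the fact that a stabilizing abelian sandpile has a site that never topples (see Fey, Meester and Redig \cite{FMR}). What we add is the observation that this identity and Harris's inequality already force a hole.

\section{Toppling and least action}\label{s.toppling}

In this section $s$ is a fixed configuration. Write $a^+=\max(a,0)$ and $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. Starting from $u_0=0$, the configuration $s_t$ at time $t$, its excess $\sigma_t$, and the emitted mass $u_{t+1}$ are given by
\[ s_t=s+\Delta u_t,\qquad \sigma_t=(s_t-1)^+,\qquad u_{t+1}=u_t+\frac{\sigma_t}{r}. \]
Substituting the first two formulas into the third gives
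\begin{equation}\label{e.odometer}
u_{t+1}(x)=\max\Big\{u_t(x),\ \frac1r\Big(s(x)-1+\sum_{y\sim x}u_t(y)\Big)\Big\}.
\end{equation}
(A variant of this recursion appears in \cite[Section~3]{BPS}.)

\begin{lemma}\label{l.lap} \moniker{Monotonicity and least action}
\begin{enumerate}[\em (i)]
\item Each $u_t(x)$ is a continuous nondecreasing function of finitely many of the initial masses.
\item If $f:V\to[0,\infty)$ satisfies $s+\Delta f\le1$, then $u\le f$.
\item If $s$ stabilizes, then $s_t$ converges pointwise to $s_\infty:=s+\Delta u$, and
\[ s_\infty\le1,\qquad \inf_{x\in V}u(x)=0. \]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This follows from \eqref{e.odometer} by induction on $t$.

(ii) The hypothesis says that $\frac1r\big(s(x)-1+\sum_{y\sim x}f(y)\big)\le f(x)$ for all $x$. By \eqref{e.odometer}, if $u_t\le f$ then $u_{t+1}\le f$. Since $u_0=0\le f$, we get $u\le f$.

(iii) Since $u_t\uparrow u<\infty$, we have $s_t\to s+\Delta u$ and $\sigma_t=r(u_{t+1}-u_t)\to0$, so $s_\infty\le1$. The function $f=u-\inf u$ is nonnegative and has the same Laplacian as $u$. By (ii), $u\le u-\inf u$, so $\inf u=0$.
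\end{proof}

By (ii) and (iii), $s$ stabilizes exactly when $s+\Delta f\le1$ for some $f:V\to[0,\infty)$. So our definition agrees with the one phrased in terms of general toppling procedures in \cite[Section~2]{LMPU}.

\section{Conservation of density}\label{s.conservation}

From now on the masses $s(x)$ are i.i.d.\ and integrable. Toppling commutes with the automorphisms of $G$, so by transitivity the laws of $\sigma_t(x)$ and $u(x)$ do not depend on $x$. The next proposition, and the use of uniform integrability to prove it, come from \cite[Proposition~3.1]{LMPU}, which builds on \cite{FMR}.

\begin{prop}\label{p.density} \moniker{Conservation of density}
If $s$ stabilizes almost surely, then $\EE s_\infty(o)=\EE s(o)$.
\end{prop}

\begin{proof}
One toppling step reads
\begin{equation}\label{e.step}
s_{t+1}(o)=s_t(o)-\sigma_t(o)+\frac1r\sum_{y\sim o}\sigma_t(y).
\end{equation}
By induction, $s_t(o)$ is integrable with mean $\EE s(o)$ for every $t$. Since $s_t(o)\to s_\infty(o)$ almost surely, it suffices to show that the variables $s_t(o)$ are uniformly integrable.

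Because $s_t-\sigma_t=\min(s_t,1)$, equation \eqref{e.step} gives
\[ \sigma_{t+1}(o)\le\frac1r\sum_{y\sim o}\sigma_t(y)
\qquad\text{and}\qquad
\min(s(o),1)\le s_t(o)\le1+\sigma_t(o). \]
For $K>0$ the function $a\mapsto(a-K)^+$ is convex and nondecreasing, so the first bound shows that $\EE(\sigma_t(o)-K)^+$ is nonincreasing in $t$. Hence for all $t$,
\[ \EE\big[\sigma_t(o)\one_{\{\sigma_t(o)>2K\}}\big]\le2\,\EE(\sigma_t(o)-K)^+\le2\,\EE(\sigma_0(o)-K)^+, \]
and the right side tends to $0$ as $K\to\infty$. Thus the $\sigma_t(o)$ are uniformly integrable, and by the second bound so are the $s_t(o)$.
\end{proof}

\section{Existence of holes}\label{s.holes}

An event is \emph{decreasing} if its indicator is a nonincreasing function of each mass. We recall the inequality of Harris \cite{Har}, in the form for real random variables given in \cite{EPW}, along with its standard proof.

\begin{lemma}\label{l.harris} \moniker{Harris's inequality}
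If $A_1,\ldots,A_k$ are decreasing events depending on finitely many independent real random variables, then
\[ \PP(A_1\cap\cdots\cap A_k)\ge\PP(A_1)\cdots\PP(A_k). \]
\end{lemma}

\begin{proof}
Intersections of decreasing events are decreasing, so it is enough to show that $\EE[fg]\ge\EE f\,\EE g$ for bounded nonincreasing Borel functions $f,g$ of independent variables $X_1,\ldots,X_n$. For $n=1$, take expectations in
\[ (f(X_1)-f(X_1'))(g(X_1)-g(X_1'))\ge0, \]
where $X_1'$ is an independent copy of $X_1$. For $n>1$, induction gives $\EE[fg\,|\,X_n]\ge\EE[f\,|\,X_n]\,\EE[g\,|\,X_n]$. Both factors on the right are nonincreasing functions of $X_n$, so the case $n=1$ finishes the proof.
\end{proof}

The following is the main step. It makes no use of the value of $\EE s(o)$.

\begin{prop}\label{p.hole} \moniker{Existence of holes}
If $s$ stabilizes almost surely and $\PP\{s(o)<1\}>0$, then $\PP\{s_\infty(o)<1\}>0$.
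\end{prop}

\begin{proof}
Choose $\eps>0$ so that $p:=\PP\{s(o)<1-r\eps\}>0$. The countably many events $\{u(x)\le\eps\}$ for $x\in V$ all have the same probability $q$. Their union has probability $1$, since $\inf u=0$ almost surely by Lemma~\ref{l.lap}(iii). Therefore $q>0$.

By Lemma~\ref{l.lap}(i), each event $\{u_t(y)\le\eps\}$ is decreasing and depends on finitely many masses. Its probability is at least $q$, because $u_t\le u$. Harris's inequality gives
\[ \PP\big\{s(o)<1-r\eps,\ \text{and } u_t(y)\le\eps\text{ for all }y\sim o\big\}\ge pq^r. \]
As $t\to\infty$ these events decrease to the corresponding event with $u$ in place of $u_t$, which therefore also has probability at least $pq^r>0$. On that event,
\[ s_\infty(o)=s(o)+\sum_{y\sim o}u(y)-ru(o)\le s(o)+r\eps<1. \qedhere \]
\end{proof}

\section{Proof of Theorem \ref{main}}

The last ingredient is the usual ergodicity of i.i.d.\ fields.

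\begin{lemma}\label{l.zeroone} \moniker{Zero-one law}
The event $S=\{s\text{ stabilizes}\}$ has probability $0$ or $1$.
\end{lemma}

\begin{proof}
Given $\delta>0$, choose an event $B$, depending only on the masses in a finite ball around $o$, with $\PP(S\triangle B)<\delta$. Since $G$ is infinite, locally finite and transitive, some automorphism moves this ball to a disjoint ball. The image $B'$ of $B$ is independent of $B$, and $\PP(S\triangle B')<\delta$ because $S$ is invariant. Hence
\[ |\PP(S)-\PP(B)^2|=|\PP(S)-\PP(B\cap B')|<2\delta. \]
Letting $\delta\to0$ gives $\PP(S)=\PP(S)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If the conclusion fails, then $s$ stabilizes almost surely by Lemma~\ref{l.zeroone}. Since $s(o)$ has mean $1$ and is not almost surely equal to $1$, we have $\PP\{s(o)<1\}>0$. Now $s_\infty(o)\le1$ almost surely by Lemma~\ref{l.lap}(iii), and the inequality is strict with positive probability by Proposition~\ref{p.hole}. So
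\[ \EE s_\infty(o)<1=\EE s(o), \]
contradicting Proposition~\ref{p.density}.
\end{proof}

\begin{remark}
Independence was used only for the invariance of the law of $s$ and in Lemmas~\ref{l.harris} and~\ref{l.zeroone}. So Theorem~\ref{main} holds, with the same proof, for any law that is invariant and ergodic under a transitive group of automorphisms and is \emph{positively associated}, meaning that decreasing events depending on finitely many masses are nonnegatively correlated.

Invariance and ergodicity alone are not enough (see also \cite{BPS}). If the $f(x)$ are i.i.d.\ uniform on $[0,1]$, then $s=1-\Delta f$ is invariant, ergodic, bounded and nonconstant with mean $1$, yet it stabilizes by Lemma~\ref{l.lap}(ii).
\end{remark}

We close by asking whether Theorem~\ref{main} and the critical explosion theorem of \cite{BPS} have a common generalization.

\begin{open}
Does every i.i.d.\ divisible sandpile with nonconstant integrable masses of mean $1$ explode almost surely on every infinite connected graph of bounded degree?
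\end{open}

\end{document}
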